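# One bandit algorithm attains both the Lai–Robbins constant and minimax adversarial regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known best-of-both-worlds bandit algorithms match the stochastic lower bound only up to a constant factor, at best about 2. We remove this factor. Any adversarial bandit algorithm can be converted into one that attains the exact Lai–Robbins–Burnetas–Katehakis constant on every stochastic instance with rewards in [0,1]. The adversarial pseudo-regret increases by an additive term, which can be any prescribed function growing faster than log T. We also prove that no algorithm with sublinear adversarial regret beats this constant on even one instance, and that the analogous compatibility fails for feedback graphs.

## 1. The problem and previous results

There are $K\ge2$ arms. In round $t$ the environment chooses $x_t\in[0,1]^K$. The choice may depend on the whole past, but not on the learner's random draws in round $t$. The learner plays $A_t$ and observes $X_t=x_{t,A_t}$. Algorithms do not know the horizon. The pseudo-regret is

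$$\mathrm{Reg}_T=\max_i \mathrm{Reg}_T(i),\qquad \mathrm{Reg}_T(i)=\mathbb E\sum_{t\le T}(x_{t,i}-X_t).$$

Let $N_i(T)$ be the number of plays of arm $i$ up to time $T$.

In a *stochastic instance* the $x_t$ are i.i.d., with marginals $\nu_i$ and means $\mu_i$. Put $\mu^*=\max_i\mu_i$ and $\Delta_i=\mu^*-\mu_i$, and define

$$\mathrm{KL}_{\inf}(\nu,\mu)=\inf\{\mathrm{KL}(\nu\|\nu'):\ \nu'\text{ is a law on }[0,1]\text{ with mean}>\mu\},$$

with $\inf\emptyset=\infty$ and $1/\infty=0$. Lai and Robbins [1] and Burnetas and Katehakis [2] showed that an algorithm with subpolynomial regret on all stochastic instances satisfies

$$\liminf_{T\to\infty}\frac{\mathrm{Reg}_T}{\log T}\ge c^*(\nu):=\sum_{i:\Delta_i>0}\frac{\Delta_i}{\mathrm{KL}_{\inf}(\nu_i,\mu^*)}.$$

Algorithms designed for stochastic rewards attain $c^*(\nu)$ [3, 4], and Ramdas [5] characterizes the reward classes for which the corresponding bound is attainable. These results give no adversarial guarantee. The adversarial minimax rate is $\Theta(\sqrt{KT})$ [6].

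Bubeck and Slivkins [7] initiated the search for one algorithm that is optimal in both settings. The best previous constants I know of are the following, both for a unique optimal arm.

- **Tsallis-INF** (Zimmert and Seldin [8]) has adversarial regret $2\sqrt{KT}+O(K\log T)$ and satisfies $\limsup \mathrm{Reg}_T/\log T\le\sum_{\Delta_i>0}1/\Delta_i+28K$. For Bernoulli arms with means near $1/2$, this is about $2c^*(\nu)$.
- **Ito, Tsuchiya and Honda** [9] obtain about twice the best constant expressible through gaps and variances. Their adversarial regret is $O(\sqrt{KT\log T})$, with known horizon. They describe this as a first step towards using the full reward distributions.

Other work handles ties [10], gives black-box reductions [11], and adds optimal small-loss bounds [12]. Those stochastic bounds also lose at least a constant factor. It has remained open whether adversarial robustness forces such a loss.

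## 2. New results

Fix any nondecreasing $g:\mathbb N\to[0,\infty)$ with $g(t)/\log t\to\infty$.

**Theorem 1.** Let $\mathcal B$ be an algorithm with $\mathrm{Reg}_T\le R(T)$ for every $T$ and every environment. The algorithm of Section 3, which uses $\mathcal B$ as a subroutine, has the following properties.

**(a)** For every $T$ and every environment, $\mathrm{Reg}_T\le R(T)+g(T)$.

**(b)** For every stochastic instance, including those with several optimal arms, and every suboptimal arm $i$,

$$\lim_{T\to\infty}\frac{\mathbb E N_i(T)}{\log T}=\frac1{\mathrm{KL}_{\inf}(\nu_i,\mu^*)}.$$

Hence $\mathrm{Reg}_T/\log T\to c^*(\nu)$.

For example, take $R(T)=4\sqrt{KT}+1$ from [8] and $g(T)=\log^2T$. The resulting algorithm has adversarial regret $O(\sqrt{KT})$ and the exact stochastic constant. Part (a) concerns pseudo-regret by necessity, since optimal high-probability adversarial bounds are incompatible with logarithmic stochastic regret [13].

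Call an algorithm *no-regret* if the supremum of $\mathrm{Reg}_T$ over deterministic reward sequences is $o(T)$.

**Theorem 2.** For every no-regret algorithm, every stochastic instance and every suboptimal arm $i$,

$$\liminf_{T\to\infty}\frac{\mathbb E N_i(T)}{\log T}\ge\frac1{\mathrm{KL}_{\inf}(\nu_i,\mu^*)}.$$

Theorem 2 does not assume subpolynomial stochastic regret. Together, Theorems 1 and 2 show that $c^*(\nu)$ is the exact optimum among no-regret algorithms at each individual instance.

This also settles the question for any smaller model, where the classical bound restricts $\nu'$ to the model. That bound is compatible with no-regret exactly when it equals $c^*(\nu)$. Equality holds for Bernoulli rewards. For rewards $\mathrm{Binomial}(n,p)/n$ with means $0$ and $1/2$, the restricted and unrestricted divergences are $n\log2$ and $\log 2$, so robustness costs exactly a factor $n$.

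Our proof of Theorem 1(b) gives only slow convergence. However, the usual finite-time guarantees can be kept up to an additive term.

**Theorem 3.** A variant of the algorithm satisfies Theorem 1(b), has $\mathrm{Reg}_T\le48\sqrt{KT}+g(T)$, and satisfies in every environment

$$\mathrm{Reg}_T(i)\le24\sum_{j\ne i}\sqrt{\mathbb EN_j(T)\log(eT)}+g_1(T)\qquad\text{for all }i,T.\tag{1}$$

Here $g_1$ is explicit, depends only on $g$ and $K$, and satisfies $g_1(T)/g(T)\to1$.

In particular, suppose $\mathrm{Reg}_T(i)\ge\sum_{j\ne i}\Delta_j\mathbb EN_j(T)-C$ with $C\ge0$ and all $\Delta_j>0$, as in corrupted stochastic environments [8]. Put $H=\sum_{j\ne i}\log(eT)/\Delta_j$. Then $\mathrm{Reg}_T(i)=O(H+\sqrt{CH}+g_1(T))$.

Finally, the compatibility depends on the feedback model.

**Theorem 4.** There are feedback graphs on $n+1$ arms with independence number 2, and stochastic instances on them, with the following property. An algorithm with logarithmic regret on all stochastic instances achieves $\limsup\mathrm{Reg}_T/\log T\le32$, whereas every no-regret algorithm has $\liminf\mathrm{Reg}_T/\log T=\Omega(\log n)$.

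### The idea and its sources

Liang and Veeravalli [14], building on [15], detect a change to an unknown law by inserting a nonparametric estimate, computed from earlier samples, into a likelihood ratio. Their false-alarm bound follows from a martingale identity that holds however poor the estimate is. Accuracy is needed only to make the logarithm of the statistic grow at the optimal KL rate.

We apply this separation to each arm that appears inferior to a level $m$. The arm has a wealth $W$. With probability $1/(\lambda W)$ we sample its reward $x$ and multiply $W$ by $1+\lambda(m-x)$. This factor is a plug-in likelihood ratio, with $\lambda$ fitted to earlier samples.

- For any rewards and any fit, the expected change in $W$ is exactly $m-x$. Since $W\ge0$, the arm cannot outperform $m$ in expectation by more than the capital we supply.
- For i.i.d. rewards and $m\approx\mu^*$, each sample increases $\log W$ by about $\mathrm{KL}_{\inf}$. Since $\mathbb EW$ grows about linearly in time, there is room for only about $\log T/\mathrm{KL}_{\inf}$ samples.

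Several other ingredients have precedents. Monitoring discarded arms comes from [7, 13]. The form of the bet comes from [3], and empirically fitted bets appear in [16]. Sampling with probability inverse to an importance-weighted estimate resembles log-barrier methods [17]. Our treatment of the remaining arms adapts the specialists technique [18].

## 3. The algorithm

Put $h(1)=0$ and $h(t)=\min\{\log t,\ \inf_{s\ge t}g(s)/\log s\}$ for $t\ge2$. Define

$$\varepsilon_t=\frac1{2+\log(1+h(t))},\qquad b_t=\frac{2K}{\varepsilon_t},\qquad f_t=\lceil2\varepsilon_t^{-6}\log(et)\rceil .$$

Then $\varepsilon_t\le1/2$ is nonincreasing and tends to zero. For every fixed $c>0$,

$$\varepsilon_t^{-c}=o(\log t),\qquad \varepsilon_t^{-c}\log t=o(g(t)).\tag{2}$$

Write $\phi_{m,\lambda}(x)=\log(1+\lambda(m-x))$. Let $\hat\nu_{t,i}$ be the empirical law of the rewards observed from arm $i$ before round $t$, or $\delta_1$ if there are none. Let $\hat\mu_{t,i}$ be its mean and put $M_t=\max_i\hat\mu_{t,i}$.

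Each arm has a wealth $W_i$ and a ledger $\Lambda_i$, both initially zero. We write $W_{t,i}$ and $\Lambda_{t,i}$ for their values at the end of round $t$. Each round splits the arms into an *awake* set $L_t$ and an *asleep* set $S_t$, and proceeds as follows.

1. **Guard.** If $\max_i\Lambda_{t-1,i}+b_t+2>g(t)$, the round is *guarded*. Set $L_t=[K]$ and $S_t=\emptyset$, and go to step 6.

2. **Split.** Let $m_t$ be the largest real $m\le M_t$ such that $|\hat\mu_{t,j}-m|\ge3\varepsilon_t$ for all $j$. Arms with empirical mean above $m_t$ are awake, and the others are asleep.

3. **Fit the bets.** For each $i\in S_t$, top up its wealth by setting $W_i\leftarrow\max\{W_i,b_t\}$. Let $\lambda_{t,i}$ maximize $\int\phi_{m_t,\lambda}\,d\hat\nu_{t,i}$ over the *feasible* interval
$$\varepsilon_t\le\lambda\le\frac{1-\varepsilon_t}{1-m_t}.$$

4. **Audit.** Select at most one asleep arm, choosing $i$ with probability $p_{t,i}=1/(\lambda_{t,i}W_i)$. If $i$ is selected, play it, set $W_i\leftarrow W_i\,(1+\lambda_{t,i}(m_t-X_t))$, and end the round.

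5. **Force.** Otherwise, if some awake arms have been played fewer than $f_t$ times, play one of them uniformly at random and end the round.

6. **Delegate.** Obtain the next distribution $q$ of $\mathcal B$. Let $\bar q$ be $q$ conditioned on $L_t$, or uniform on $L_t$ if $q(L_t)=0$. Draw $I_t\sim q$ and $J_t\sim\bar q$ independently. Play $I_t$ if it is awake, and $J_t$ otherwise. Tell $\mathcal B$ that it played $I_t$ and received $X_t$.

The ledger is $\Lambda_{t,i}=U_{t,i}+D_{t,i}+C_t$, where:

- $U_{t,i}$ is the total of the top-ups given to arm $i$ through round $t$;
- $D_{t,i}=\sum_{s\le t:\ i\in S_s}(m_s+\varepsilon_s-X_s)$;
- $C_t$ is the number of audits and forced plays through round $t$.

**The steps are well defined.** Step 2 excludes $K$ open intervals of length $6\varepsilon_t$, so

$$M_t-6K\varepsilon_t\le m_t\le M_t-3\varepsilon_t.\tag{3}$$

Thus $L_t\neq\emptyset$. If $S_t\ne\emptyset$, then $3\varepsilon_t\le m_t\le1-3\varepsilon_t$ and the feasible interval is nonempty. For feasible $\lambda$ and $x\in[0,1]$,

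$$\varepsilon_t\le1+\lambda(m_t-x)\le\frac1{\varepsilon_t},\qquad\text{so}\qquad|\phi_{m_t,\lambda}(x)|\le\log\frac1{\varepsilon_t}\le\frac1{2\varepsilon_t}.\tag{4}$$

In particular, wealth is never negative. Also $p_{t,i}\le1/(2K)$, so an audit occurs with probability at most $1/2$.

## 4. Proof of Theorem 1(a)

Condition on the past and on $x_t$. For $i\in S_t$, step 4 changes $W_i$ in expectation by

$$p_{t,i}W_i\lambda_{t,i}(m_t-x_{t,i})=m_t-x_{t,i}.$$

All variables are bounded for fixed $T$. Summing over $t$ gives, in every environment, the **wealth identity**

$$0\le\mathbb EW_{T,i}=\mathbb EU_{T,i}+\mathbb E\sum_{t\le T:\ i\in S_t}(m_t-x_{t,i}).\tag{5}$$

A ledger is unchanged in a guarded round and increases by at most $b_t+2$ in any other round. By step 1 and induction, $\Lambda_{t,i}\le g(t)$ always.

Fix $i$, and let $\mathcal D$ be the set of rounds $t\le T$ that reach step 6. When $i$ is asleep, write

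$$x_{t,i}-X_t=(x_{t,i}-m_t)+(m_t+\varepsilon_t-X_t)-\varepsilon_t.$$

By (5), the first terms sum to at most $\mathbb EU_{T,i}$ in expectation. The second terms sum to $D_{T,i}$. Rounds outside $\mathcal D$ in which $i$ is awake contribute at most $C_T$. Therefore

$$\mathrm{Reg}_T(i)\le g(T)+\mathbb E\sum_{t\in\mathcal D}\Big[\mathbf 1\{i\in L_t\}(x_{t,i}-X_t)-\varepsilon_t\mathbf 1\{i\in S_t\}\Big].\tag{6}$$

For $t\in\mathcal D$, define virtual rewards $y_{t,j}=x_{t,j}$ for $j\in L_t$ and $y_{t,j}=x_{t,J_t}$ for $j\in S_t$. The reward reported to $\mathcal B$ is $X_t=y_{t,I_t}$.

If $i$ is awake, the bracket in (6) equals $y_{t,i}-y_{t,I_t}$. If $i$ is asleep, then $y_{t,i}-y_{t,I_t}=x_{t,J_t}-x_{t,A_t}$. This has conditional mean zero, because $J_t$ and $A_t$ both have law $\bar q$. Hence

$$\mathrm{Reg}_T(i)\le g(T)+\mathbb E\sum_{t\in\mathcal D}(y_{t,i}-y_{t,I_t}).$$

The vectors $y_t$ come from a valid environment for $\mathcal B$. That environment simulates the real game until the next delegated round, draws $x_t$ and $J_t$, and outputs $y_t$ before $I_t$ is drawn.

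After real time $T$, pad this virtual game to exactly $T$ rounds, using the unit vector $e_i$ as the reward vector. Padding adds nonnegative regret against $i$. So the last expectation is at most $R(T)$. ∎

## 5. Proof of Theorem 1(b)

Fix a stochastic instance and an optimal arm, denoted $*$. We prove the upper bound on $\mathbb EN_i(T)$. The matching lower bound then follows from the armwise bound of [2], because the upper bound holds on every instance.

The only property of step 6 used in this section is that it plays an awake arm.

We write $\pi_t$ for a deterministic quantity bounded by $c\,\varepsilon_t^{-c}$, where $c$ does not depend on $t$. Its value may change from line to line. By (2), $\pi_t=o(\log t)$ and $\pi_t\log t=o(g(t))$.

### 5.1 Four preliminary facts

Call arm $j$ *accurate* in round $t$ if the Kolmogorov distance between $\hat\nu_{t,j}$ and $\nu_j$ is at most $\varepsilon_t^3$. An accurate arm satisfies $|\hat\mu_{t,j}-\mu_j|\le\varepsilon_t$.

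**(F1) Inaccurate plays are rare.** The successive rewards from an arm form an initial segment of an i.i.d. sequence. By the Dvoretzky–Kiefer–Wolfowitz inequality [19], the empirical law of its first $n$ terms is at distance greater than $u$ from the true law with probability at most $2e^{-2nu^2}$.

Each pair consisting of an arm and a sample count corresponds to at most one play. So the expected number of rounds $t\le T$ in which an inaccurate arm is played is at most

$$K\Big(1+\sum_{n\ge1}2e^{-2n\varepsilon_T^6}\Big)\le K(1+\varepsilon_T^{-6})=\pi_T.$$

Let $E_t$ be the event that this distance is at most $\varepsilon_t^3$ for every arm and every $n\in[f_t,t]$. Then $\mathbb P(E_t^c)\le2Kt^{-3}$. On $E_t$, an arm with at least $f_t$ earlier plays is accurate in any round $s\le t$. Hence, on $E_t$, at most $Kf_t$ rounds up to $t$ play an inaccurate arm.

**(F2) Accurate bets grow.** For $i\in S_t$, put $\gamma_{t,i}=\int\phi_{m_t,\lambda_{t,i}}\,d\nu_i$. If $i$ is accurate, then

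$$\gamma_{t,i}\ge\varepsilon_t^2,\qquad\text{and}\qquad\gamma_{t,i}\ge\int\phi_{m_t,\lambda}\,d\nu_i-2\varepsilon_t^2\quad\text{for every feasible }\lambda.\tag{7}$$

Indeed, $\phi_{m_t,\lambda}$ is monotone, and its total variation is at most $1/\varepsilon_t$ by (4). Integration by parts shows that its integrals under $\hat\nu_{t,i}$ and $\nu_i$ differ by at most $\varepsilon_t^2$. With the choice of $\lambda_{t,i}$, this gives the second inequality.

For the first, use $m_t-\hat\mu_{t,i}\ge3\varepsilon_t$ and $\log(1+u)\ge u-u^2$ for $|u|\le1/2$. These give $\int\phi_{m_t,\varepsilon_t}\,d\hat\nu_{t,i}\ge2\varepsilon_t^2$, and so $\gamma_{t,i}\ge\varepsilon_t^2$.

**(F3) Total growth is limited.** Let $G_{t,i}$ be the sum of $\phi_{m_s,\lambda_{s,i}}(X_s)$ over the audits $s\le t$ of arm $i$. Wealth is at least 1 at the first audit, and top-ups only increase it. Thus $e^{G_{t,i}}\le1+W_{t,i}$. By (5) and $U_{t,i}\le tb_t$,

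$$\mathbb Ee^{G_{t,i}}\le w_t:=1+t(b_t+1),\qquad\log w_t=(1+o(1))\log t.\tag{8}$$

**(F4) A drift bound.** Let $\mathcal G_s$ be generated by the past and the learner's draws in round $s$. Given $\mathcal G_s$, the reward $X_s$ has law $\nu_{A_s}$.

Let $\chi_s\in\{0,1\}$ be $\mathcal G_s$-measurable and let $\xi_s$ be $\mathcal G_{s+1}$-measurable. Suppose that $|\xi_s|\le B$ and $\mathbb E[\xi_s\mid\mathcal G_s]\ge a>0$ whenever $\chi_s=1$ and $s\le t$. Then, with probability at least $1-t^{-2}$,

$$\sum_{s\le t}\chi_s\xi_s\ge\frac a2\sum_{s\le t}\chi_s-\frac{2B^2}{a}\log t.\tag{9}$$

To see this, note that $\exp\big(-\frac a{B^2}\sum_{s\le t}\chi_s(\xi_s-a/2)\big)$ has mean at most 1 by Hoeffding's lemma, and apply Markov's inequality.

### 5.2 The expected number of guarded rounds is finite

Fix $t\ge2$. We show that $\max_i\Lambda_{t,i}\le\pi_t\log t$ with probability $1-O(t^{-2})$.

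We work on the intersection of $E_t$, the events $G_{t,i}\le\log(t^2w_t)$, and the events supplied by the $2K$ uses of (9) below. By (F1), (8) and Markov's inequality, this intersection has probability $1-O(t^{-2})$.

*Audits.* Let $n_i$ count the audits of $i$ up to time $t$ at which $i$ is accurate. Apply (9) to their log-increments, with $a=\varepsilon_t^2$ and $B=1/\varepsilon_t$, as (7) and (4) allow. There are at most $Kf_t$ other audits of $i$. Hence

$$\log(t^2w_t)\ge G_{t,i}\ge\frac{\varepsilon_t^2}2n_i-2\varepsilon_t^{-4}\log t-\frac{Kf_t}{\varepsilon_t}.$$

So there are at most $\pi_t\log t$ audits in total. There are at most $Kf_t$ forced plays, and therefore $C_t\le\pi_t\log t$.

*Top-ups.* Between audits of $i$, top-ups raise a nonnegative wealth to at most $b_t$. Thus, on every sample path,

$$U_{t,i}\le b_t\,\big(1+\#\{\text{audits of }i\text{ up to }t\}\big).\tag{10}$$

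On our event this is at most $\pi_t\log t$.

*The term $D_{t,i}$.* Consider the rounds $s\le t$ in which $i$ is asleep and an accurate awake arm is played. That arm has true mean at least $m_s+2\varepsilon_s$. Apply (9) with $\xi_s=X_s-m_s-\varepsilon_s$, $a=\varepsilon_t$ and $B=1$. These rounds contribute at most $2\varepsilon_t^{-1}\log t$ to $D_{t,i}$.

Every other round in the sum is an audit or an inaccurate play, and contributes at most 1. So $D_{t,i}\le\pi_t\log t$.

This proves the claim. For large $t$, (2) gives $\pi_t\log t+b_{t+1}+2\le g(t+1)$. Round $t+1$ is therefore guarded with probability $O(t^{-2})$, which is summable.

### 5.3 The threshold is usually close to $\mu^*$

Call a round *regular* if it is unguarded and every awake arm is accurate.

Suppose an unguarded round $t$ has an inaccurate awake arm. If that arm has at least $f_t$ earlier plays, then $E_t$ fails. Otherwise step 5 plays it with conditional probability at least $1/(2K)$. By (F1) and Section 5.2,

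$$\mathbb E\,\#\{t\le T:\ t\text{ is not regular}\}\le\pi_T.\tag{11}$$

In a regular round, every awake arm $j$ satisfies

$$m_t+2\varepsilon_t\le\mu_j\le\mu^*.\tag{12}$$

If $*$ is asleep in such a round, then $\hat\mu_{t,*}\le m_t-3\varepsilon_t\le\mu^*-5\varepsilon_t$, so $*$ is inaccurate. By (F1) and (11), the expected number of audits of $*$ up to time $T$ is at most $\pi_T$. Then (10) gives $\mathbb EU_{T,*}\le\pi_T$.

Now apply the wealth identity (5) to the optimal arm. Using (11) and (12),

$$0\le\mathbb EU_{T,*}+\mathbb E\sum_{t\le T:\ *\in S_t}(m_t-\mu^*)\le\pi_T-2\varepsilon_T\,\mathbb E\,\#\{t\le T:\ t\text{ is regular},\ *\in S_t\}.$$

Call a round *good* if it is regular and $*$ is awake. We have shown that

$$\mathbb E\,\#\{t\le T:\ t\text{ is not good}\}\le\pi_T.\tag{13}$$

In a good round $M_t\ge\mu^*-\varepsilon_t$. So (3) and (12) give

$$\mu^*-(6K+1)\varepsilon_t\le m_t\le\mu^*.\tag{14}$$

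### 5.4 The exact constant

Fix a suboptimal arm $i$. Pinsker's inequality shows that $\mathrm{KL}_{\inf}(\nu_i,\mu^*)>0$. Fix $\kappa$ with $0<\kappa<\mathrm{KL}_{\inf}(\nu_i,\mu^*)$.

For $\mu^*<1$, the duality formula of Honda and Takemura ([3]; see also [4]) states that

$$\mathrm{KL}_{\inf}(\nu_i,\mu^*)=\max_{0\le\lambda\le1/(1-\mu^*)}\int\phi_{\mu^*,\lambda}\,d\nu_i .$$

The integral is concave in $\lambda$ and vanishes at $0$. Shrinking a maximizer slightly therefore gives $\lambda_0>0$ with

$$\lambda_0(1-\mu^*)<1,\qquad\int\phi_{\mu^*,\lambda_0}\,d\nu_i>\kappa.$$

Such a $\lambda_0$ also exists when $\mu^*=1$, since then $\nu_i\ne\delta_1$ and the integral tends to infinity with $\lambda$.

As $m\to\mu^*$, the function $\phi_{m,\lambda_0}$ converges to $\phi_{\mu^*,\lambda_0}$ uniformly on $[0,1]$. By (12), (14) and (7), there is a deterministic $t_0$ such that in every good round $t\ge t_0$:

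- arm $i$ is asleep;
- $\lambda_0$ is feasible;
- if $i$ is accurate, then $\gamma_{t,i}\ge\kappa$.

Let $v_T$ be the expected number of audits of $i$ in good rounds $t\in[t_0,T]$ in which $i$ is accurate. By (13) and (F1), the expected number of all other plays of $i$ is at most $\pi_T$. Each such play changes $G_{T,i}$ by at most $1/\varepsilon_T$ in absolute value.

Jensen's inequality and (8) now give

$$\kappa v_T-\pi_T\le\mathbb EG_{T,i}\le\log w_T=(1+o(1))\log T.$$

Hence $\mathbb EN_i(T)\le v_T+\pi_T\le(1+o(1))\log T/\kappa$. Letting $\kappa$ increase to $\mathrm{KL}_{\inf}(\nu_i,\mu^*)$ completes the proof. ∎

## 6. Proof of Theorem 3

Change step 6 so that it reports $X_t-\varepsilon_t\mathbf 1\{I_t\in S_t\}$, which lies in $[-1/2,1]$. Section 5 is unaffected.

Let $\mathcal B$ be the version of Tsallis-INF in Lee and Orabona [20], with loss equal to one minus reward and loss bound $3/2$. The proof of their Theorem 1 shows that its distributions $q_n$ and its regret $\tilde r$ against arm $i$ satisfy

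$$\tilde r\le24\sum_{n\le T}n^{-1/2}\sum_{j\ne i}\mathbb E\sqrt{q_{n,j}}\le48\sqrt{KT}.\tag{15}$$

That proof consists of a pathwise inequality followed by an expectation over each round's draw, so it applies to adaptive environments.

Use the virtual game of Section 4, padded with $e_i$, but now set $y_{t,j}=x_{t,J_t}-\varepsilon_t$ for $j\in S_t$. The reported reward is again $y_{t,I_t}$. The bracket in (6) has the same conditional mean as

$$y_{t,i}-X_t=(y_{t,i}-y_{t,I_t})-\varepsilon_t\mathbf 1\{I_t\in S_t\}.$$

Let $z_j$ be the expected number of times $\mathcal B$ draws $j$ either while $j$ is asleep or during padding. Each draw of $j\ne i$ during padding adds 1 to the virtual regret. Therefore (6) gives

$$\mathrm{Reg}_T(i)\le g(T)+\tilde r-\varepsilon_T\sum_{j\ne i}z_j .$$

Together with (15), this proves the worst-case bound.

The expected total number of draws of $j$ by $\mathcal B$ is at most $\mathbb EN_j(T)+z_j$. By (15) and Cauchy–Schwarz,

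$$\tilde r\le24\sum_{j\ne i}\Big(\sqrt{\mathbb EN_j(T)\log(eT)}+\sqrt{z_j\log(eT)}\Big).$$

Since $24\sqrt{z\log(eT)}-\varepsilon_Tz\le144\log(eT)/\varepsilon_T$, we obtain (1) with

$$g_1(T)=g(T)+144K\log(eT)/\varepsilon_T.$$

By (2), $g_1(T)/g(T)\to1$.

For the last statement, put $r=\mathrm{Reg}_T(i)$. By (1) and Cauchy–Schwarz, $r\le24\sqrt{H(r+C)}+g_1(T)$. Solving for $r$ gives the bound. ∎

## 7. The lower bounds

Both proofs insert a change point at every time scale. By conditioning on the rewards, the no-regret property extends to random reward sequences chosen independently of the learner.

### Proof of Theorem 2

We may assume that $\mathrm{KL}_{\inf}(\nu_i,\mu^*)<\infty$. Fix a law $\nu'$ with mean $\mu^*+\delta$, where $\delta>0$, and with $d=\mathrm{KL}(\nu_i\|\nu')<\infty$. Fix an integer $c\ge2$.

For a given $t$, let $\mathbb P'$ be the environment in which arm $i$ changes from $\nu_i$ to $\nu'$ after round $t$. Let $Z$ be the fraction of the rounds in $(t,ct]$ in which $i$ is played.

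In the original instance, $\Delta_i(c-1)t\,\mathbb EZ\le\mathrm{Reg}_{ct}=o(t)$, so $\mathbb EZ\to0$ as $t\to\infty$. Under $\mathbb P'$,

$$o(t)\ge\mathrm{Reg}_{ct}(i)\ge-t+\delta(c-1)t\,(1-\mathbb E'Z).$$

Hence $1-\mathbb E'Z\le2/(\delta(c-1))$ for large $t$.

Let $\mathrm{kl}$ denote the Bernoulli divergence. The chain rule and the data-processing inequality for $[0,1]$-valued variables [21] give

$$d\cdot\mathbb E[N_i(ct)-N_i(t)]\ge\mathrm{kl}(\mathbb EZ,\mathbb E'Z)\ge(1-\mathbb EZ)\log\frac1{1-\mathbb E'Z}-\log2 .$$

The right side is at least $\log(\delta(c-1)/4)-o(1)$. Summing over $t=1,c,c^2,\dots$ yields

$$\liminf_{T\to\infty}\frac{\mathbb EN_i(T)}{\log T}\ge\frac{\log(\delta(c-1)/4)}{d\log c}.$$

Let $c\to\infty$, and then optimize over $\nu'$. ∎

### Proof of Theorem 4

Take arms $0,1,\dots,n$, with $n\ge16$. Playing arm 0 reveals its own reward. Playing any other arm reveals the rewards of all of $1,\dots,n$.

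In the instance $\mathbb P$, arm 0 pays $1/2$ and the other arms pay independent Bernoulli$(1/4)$ rewards. The algorithm UCB-N [22] has logarithmic regret on all stochastic instances. When the suboptimal arms form a clique with common gap $\Delta$, its regret is at most $8\log T/\Delta+O(n)$. Here this is $32\log T+O(n)$.

Now fix a no-regret algorithm and put $k=\lfloor\log_4n\rfloor-1$. Let $N$ count the plays of arms $1,\dots,n$ in $(t,2t]$. Let $\mathbb P^j$ be the environment in which arm $j$ always pays 1 after round $t$. Under $\mathbb P^j$,

$$o(t)\ge\mathrm{Reg}_{2t}(j)\ge-\frac t4+\frac{t-k}2\,\mathbb P^j(N<k).$$

So the mixture $\bar{\mathbb P}=\frac1n\sum_{j=1}^n\mathbb P^j$ satisfies $\bar{\mathbb P}(N\ge k)\ge1/2-o(1)$.

Generate in advance the successive vectors that plays of $1,\dots,n$ will reveal after time $t$. The event $\{N\ge k\}$ depends only on the first $k$ of these vectors and on independent variables whose law is the same in all the environments.

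On these $k$ vectors, the likelihood ratio of $\bar{\mathbb P}$ to $\mathbb P$ is

$$\frac{4^k}n\sum_{j=1}^n\mathbf 1\{\text{all }k\text{ rewards of arm }j\text{ equal }1\}.$$

Its variance under $\mathbb P$ is $(4^k-1)/n\le1/4$. The total variation distance is therefore at most $1/4$, and $\mathbb P(N\ge k)\ge1/4-o(1)$.

The regret under $\mathbb P$ during $(t,2t]$ is thus at least $k/16-o(1)$. Summing over $t=1,2,4,\dots$ gives $\liminf\mathrm{Reg}_T/\log T\ge k/(16\log2)$. ∎

## References

1. T. L. Lai, H. Robbins. Asymptotically efficient adaptive allocation rules. *Adv. Appl. Math.*, 1985.
2. A. Burnetas, M. Katehakis. Optimal adaptive policies for sequential allocation problems. *Adv. Appl. Math.*, 1996.
3. J. Honda, A. Takemura. An asymptotically optimal bandit algorithm for bounded support models. COLT 2010.
4. A. Garivier, H. Hadiji, P. Ménard, G. Stoltz. KL-UCB-switch: optimal regret bounds for stochastic bandits from both a distribution-dependent and a distribution-free viewpoints. *JMLR*, 2022.
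5. A. Ramdas. Asymptotically optimal regret in stochastic bandits via log-optimal asymptotic e-values. arXiv:2612.15875.
6. J.-Y. Audibert, S. Bubeck. Minimax policies for adversarial and stochastic bandits. COLT 2009.
7. S. Bubeck, A. Slivkins. The best of both worlds: stochastic and adversarial bandits. COLT 2012.
8. J. Zimmert, Y. Seldin. Tsallis-INF: an optimal algorithm for stochastic and adversarial bandits. *JMLR*, 2021.
9. S. Ito, T. Tsuchiya, J. Honda. Adversarially robust multi-armed bandit algorithm with variance-dependent regret bounds. COLT 2022.
10. T. Jin, J. Liu, H. Luo. Improved best-of-both-worlds guarantees for multi-armed bandits: FTRL with general regularizers and multiple optimal arms. NeurIPS 2023.
11. C. Dann, C.-Y. Wei, J. Zimmert. A blackbox approach to best of both worlds in bandits and beyond. COLT 2023.
12. M. Zhang. Achieving minimax-optimal first-order and best-of-both-worlds regret simultaneously in multi-armed bandits. arXiv:2610.39457.
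13. P. Auer, C.-K. Chiang. An algorithm with nearly optimal pseudo-regret for both stochastic and adversarial bandits. COLT 2016.
14. Y. Liang, V. V. Veeravalli. Quickest change detection with post-change density estimation. arXiv:2311.15128.
15. L. Xie, G. V. Moustakides, Y. Xie. Window-limited CUSUM for sequential change detection. *IEEE Trans. Inf. Theory*, 2023.
16. I. Waudby-Smith, A. Ramdas. Estimating means of bounded random variables by betting. *JRSS B*, 2024.
17. C.-Y. Wei, H. Luo. More adaptive algorithms for adversarial bandits. COLT 2018.
18. Y. Freund, R. Schapire, Y. Singer, M. Warmuth. Using and combining predictors that specialize. STOC 1997.
19. P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.*, 1990.
20. W.-C. Lee, F. Orabona. A best-of-both-worlds proof for Tsallis-INF without Fenchel conjugates. arXiv:2511.11211.
21. A. Garivier, P. Ménard, G. Stoltz. Explore first, exploit next: the true shape of regret in bandit problems. *Math. Oper. Res.*, 2019.
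22. S. Caron, B. Kveton, M. Lelarge, S. Bhagat. Leveraging side observations in stochastic bandits. UAI 2012.
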